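# A short proof of the compound Poisson limit for correlation and partial correlation screening

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei, Rajaratnam and Hero proved that six hub counts in thresholded sample correlation and partial correlation graphs have a common compound Poisson limit when the sample size is fixed and the dimension grows. We give a short, self-contained proof. It uses a first-moment bound for forests, a telescoping sum and Chebyshev's inequality. It also needs a weaker hypothesis: $(\tau,\kappa)$-sparsity is replaced by a bound on the number of nonzero covariances. The same argument recovers their finite-dimensional error bound.

## 1. Introduction

### 1.1 The theorem

Fix integers $n\ge4$ and $\delta\ge1$, and put
$$d=n-2,\qquad k=\delta+1 .$$
Let $p\ge 2k$. The $n\times p$ data matrix $X$ has a vector-elliptical density
$$\det(\Sigma)^{-n/2}\,g\big(\operatorname{tr}[(X-\mathbf 1\mu^\top)\Sigma^{-1}(X-\mathbf 1\mu^\top)^\top]\big),$$
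where $\Sigma$ is positive definite. All of $\mu,\Sigma,g$ may depend on $p$.

Let $R$ be the sample correlation matrix and $R^\dagger$ its Moore–Penrose inverse. The sample partial correlation matrix is
$$P=\operatorname{diag}(R^\dagger)^{-1/2}R^\dagger\operatorname{diag}(R^\dagger)^{-1/2}.$$
For $\Psi\in\{R,P\}$ and $\rho\in[0,1)$, the graph $\mathcal G_\rho(\Psi)$ on $[p]$ joins $i\ne j$ when $|\Psi_{ij}|\ge\rho$. We consider three statistics of a graph $G$:

- the number of vertices of degree exactly $\delta$;
- the number of vertices of degree at least $\delta$;
- the star count $N(G)=\sum_i\binom{\deg i}{\delta}$.

A *star* always has $\delta$ edges and need not be induced. Thus $N(G)$ is the number of stars if $\delta\ge2$, and twice the number of edges if $\delta=1$. These statistics of $\mathcal G_\rho(R)$ and $\mathcal G_\rho(P)$ are the **six counts**.

Write $\Sigma_I$ for a principal submatrix and $\|\cdot\|$ for the operator norm. Set $M=1$ if $\Sigma$ is diagonal, and otherwise
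$$M=\max_{|I|=2k}\left(\frac{\|\Sigma_I\|^{2k}}{\det\Sigma_I}\right)^{(n-1)/2}.$$
This is the quantity $\mu_{n,2\delta+2}(\Sigma)$ of [WRH]. Put
$$\beta=p^{-2}\,\#\{(i,j):\Sigma_{ij}\ne0\},\qquad \varepsilon=M\beta .$$
Then $1/p\le\beta\le\varepsilon$.

Let $\mathbb B$ be the unit ball of $\mathbb R^d$ and $\mathbb S$ the unit sphere of $\mathbb R^{d+1}$. Set
$$a_n=\frac{\operatorname{vol}\mathbb B}{\operatorname{area}\mathbb S}=\frac{\Gamma((n-1)/2)}{(n-2)\sqrt\pi\,\Gamma((n-2)/2)} .$$
A vertex of a graph is *universal* if it is adjacent to all other vertices. Take $\delta$ independent uniform points of $\mathbb B$ and join those at distance at most $1$. For $1\le\ell\le k$, let $\alpha_\ell$ be the probability that exactly $\ell-1$ of them are universal.

Finally, $\mathrm{CP}(\lambda,\zeta)$ is the law of the sum of a Poisson$(\lambda)$ number of independent variables with law $\zeta$.

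**Theorem.** *Suppose that, as $p\to\infty$, we have $M\beta\to0$ and*
$$a_n2^{n/2}p^{1+1/\delta}(1-\rho)^{(n-2)/2}\to\theta\in(0,\infty).\tag{1}$$
*Then the six counts are equal with probability tending to $1$, and each converges in distribution to $\mathrm{CP}(\lambda,\zeta)$, where*
$$\lambda=\frac{\theta^\delta}{\delta!}\sum_{\ell=1}^k\frac{\alpha_\ell}{\ell},\qquad \zeta(\ell)=\frac{\alpha_\ell/\ell}{\sum_{j=1}^k\alpha_j/j}.$$

### 1.2 Previous results

Hero and Rajaratnam [HR1, HR2] introduced this screening problem. They studied the mean of the hub count and the probability that it is positive.

The best previous result I know is the main theorem of Wei, Rajaratnam and Hero [WRH, Theorem II.4], and I know of no proof of it other than theirs. It gives the limit above, with $\theta$ written $e_{n,\delta}$, under (1) and the following assumptions:

- every row of $\Sigma$ has at most $\kappa$ nonzero entries;
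- some principal submatrix of order $p-\tau$ is diagonal;
- $\tau/p+M\kappa/p\to0$.

Their Lemma II.5 drops the condition on $\tau$ for the three counts of $R$ only. Since $\beta\le\kappa/p$, **our theorem contains both statements in full.**

For i.i.d. points in Euclidean space, the analogous limit follows from Penrose's Poisson limit for subgraph counts [Pen, Corollary 3.6], which rests on the Chen–Stein method. Otsuka [Ots] gives the deduction and a point process version. These results do not cover dependent points or partial correlations. Neo, Radchenko and Rajaratnam [NRR] treat edge counts for a different partial correlation estimator.

### 1.3 What is new

The main contribution is a simpler proof. Two changes account for most of the simplification.

1. **We group stars by vertex set, and first discard every set containing a correlated pair.** The remaining summands all have the same law, and one bound for forests controls their dependence. A telescoping sum then replaces them by independent copies. In [WRH] this part uses a compound Poisson Stein bound, a Wasserstein comparison of jump laws, and six classes of pairs of stars, further split by overlap and covariance pattern.

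2. **We compare the counts in probability, all at once.** In [WRH] they are compared in $L^1$, so the probability of an exceptional event is multiplied by a factor of order $p^{\delta+1}$. That is handled by a sub-Gaussian singular value bound for $p-\tau$ independent columns, together with eigenvalue perturbation. We only need the exceptional probability to tend to zero, so Chebyshev's inequality suffices.

As a by-product, $\tau$ disappears and dense rows are allowed. Weakening $(\tau,\kappa)$-sparsity was proposed as future work in [WRH, Section VI]. Our theorem covers every $\Sigma$ with bounded condition number and $o(p^2)$ nonzero entries. An example is the tridiagonal matrix with diagonal entries $1$ and adjacent entries $1/4$. It forces $\tau\ge\lfloor p/2\rfloor$, so [WRH] gives no limit for its partial correlation counts.

Several ideas are borrowed. The scores and the formula for $R^\dagger$ come from [HR1, HR2]. The density bound in Lemma 1, the use of star counts, and the comparison of graphs through a condition number appear in [WRH]. Counting clusters by vertex set is standard [Pen]. Lemma 4 is Lindeberg's replacement method; inequalities of this kind are known [AGG, Bou], and I claim no novelty for it. All four lemmas are proved below.

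Throughout, $d_{\rm TV}$ is the total variation distance between laws, that is, the largest difference in the probability of an event. Constants in $O(\cdot)$ depend only on $n$, $\delta$ and the constant $\gamma$ of Lemma 3.

## 2. Four lemmas

### 2.1 Scores

Write $X=\mathbf 1\mu^\top+W\Sigma^{1/2}$. The matrix $W$ has density $g(\|W\|_F^2)$, so $W/\|W\|_F$ is uniform on a sphere, whatever $g$ is. Sample correlations are unchanged by shifts and by positive scaling, so $R$ and $P$ are functions of $W/\|W\|_F$. We may therefore assume that $W$ has i.i.d. standard normal entries.

Let the $n-1$ rows of $H$ be an orthonormal basis of $\mathbf 1^\perp$. Then $Z=HX$ has independent $\mathcal N(0,\Sigma)$ rows, and $Z^\top Z/(n-1)$ is the sample covariance matrix. Normalizing the columns of $Z$ gives *scores* $u_1,\dots,u_p\in\mathbb S$. With $U=[u_1,\dots,u_p]$, we have $R=U^\top U$.

For nonzero vectors $x,y$, the sine of the angle between them is
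$$s(x,y)=\min_{c\in\mathbb R}\frac{|x-cy|}{|x|}.\tag{2}$$
Let $G(r)$ be the graph on $[p]$ joining $i\neq j$ when $s(u_i,u_j)\le r$. Then $\mathcal G_\rho(R)=G(\sqrt{1-\rho^2})$.

Call $I\subseteq[p]$ **free** if $\Sigma_I$ is diagonal. Call $I$ and $J$ **linked** if $\Sigma_{ij}\neq0$ for some $i\in I$ and $j\in J$. In particular, intersecting sets are linked. Write $u_I=(u_i)_{i\in I}$.

**Lemma 1.**

(a) *If $I$ and $J$ are not linked, then $u_I$ and $u_J$ are independent. If $I$ is free, then $u_I$ consists of i.i.d. uniform points of $\mathbb S$.*

(b) *If $|I|\le2k$, the law of $u_I$ is at most $M$ times the law of $|I|$ i.i.d. uniform points.*

*Proof.* Uncorrelated jointly Gaussian families are independent, and each column of $Z$ is rotation invariant. This proves (a), and also (b) for diagonal $\Sigma$.

Otherwise enlarge $I$ to size $2k$ and put $\Lambda=\|\Sigma_I\|$. Since $x^\top\Sigma_I^{-1}x\ge|x|^2/\Lambda$, the density of $\mathcal N(0,\Sigma_I)$ is at most $(\Lambda^{2k}/\det\Sigma_I)^{1/2}$ times the density of $\mathcal N(0,\Lambda\,\mathrm{Id})$. Multiply over the $n-1$ rows, and normalize the columns. ∎

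### 2.2 One cluster

Let $v_0,\dots,v_\delta$ be i.i.d. uniform on $\mathbb S$, and join two of them when $s(v_i,v_j)\le r$. Let $h$ be the number of universal vertices. Define
$$q(r)=\mathbb P(s(v_0,v_1)\le r),\qquad \alpha_\ell(r)=\mathbb P(h=\ell\mid v_0\text{ is universal}).$$
By rotation invariance, neither quantity changes if $v_0$ is fixed. In particular, $v_0$ is universal with probability $q(r)^\delta$. By symmetry, for $1\le\ell\le k$,
$$\ell\,\mathbb P(h=\ell)=\sum_{i=0}^\delta\mathbb P(v_i\text{ is universal},\ h=\ell)=k\,q(r)^\delta\alpha_\ell(r).\tag{3}$$

**Lemma 2.** *As $r\to0$, we have $q(r)\sim2a_nr^d$ and $\alpha_\ell(r)\to\alpha_\ell$.*

*Proof.* Fix $v_0$ at the north pole. Since $s$ ignores signs, we may take the other points uniform on the upper hemisphere. Write them as
$$v_i=\Big(ry_i,\sqrt{1-r^2|y_i|^2}\Big),\qquad y_i\in\mathbb R^d,\ |y_i|<1/r .$$
Then $s(v_0,v_i)=r|y_i|$, and the area element is $r^d(1-r^2|y|^2)^{-1/2}\,dy$. Hence
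$$q(r)=\frac{2r^d}{\operatorname{area}\mathbb S}\int_{\mathbb B}(1-r^2|y|^2)^{-1/2}\,dy\sim 2a_nr^d.\tag{4}$$

Given that $v_0$ is universal, $y_1,\dots,y_\delta$ are i.i.d. in $\mathbb B$, with a density that converges uniformly to the uniform density. Moreover, $h-1$ is then the number of universal vertices of the graph on $v_1,\dots,v_\delta$. For fixed $y_i,y_j\in\mathbb B$,
$$\frac{s(v_i,v_j)}r=\frac{|v_i-v_j|}{r}\cdot\frac{|v_i+v_j|}2\longrightarrow|y_i-y_j| .$$
So, outside the null set where some $|y_i-y_j|=1$, this graph is eventually the one that defines $\alpha_\ell$. Bounded convergence finishes the proof. ∎

### 2.3 Counting forests

**Lemma 3.** *Suppose $\varepsilon\le1$ and $p^{1+1/\delta}q(r)\le\gamma$. Then in $G(r)$:*

(a) *the expected number of connected vertex sets $I$ with $k<|I|\le2k$ is $O(p^{-1/\delta})$;*

(b) *the expected number of non-free sets that are the vertex set of one star, or of two vertex-disjoint stars, is $O(\varepsilon)$.*

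*Proof.* Write $q=q(r)$, so that $p^kq^\delta=O(1)$ and $pq=O(p^{-1/\delta})$.

On i.i.d. uniform points, a given forest with $e$ edges is present with probability exactly $q^e$: integrate out one leaf at a time. By Lemma 1, a forest on a set of size $j\le2k$ is therefore present in $G(r)$ with probability $q^e$ if the set is free, and at most $Mq^e$ in any case.

There are at most $p^j$ sets of size $j$, and each carries $O(1)$ possible forests. At most $\beta p^j$ of these sets are non-free: choose a nonzero entry of $\Sigma$, then $j-2$ further indices.

A connected set has a spanning tree. So sets of size $j>k$ contribute to (a)
$$O\big((1+\varepsilon)p^jq^{j-1}\big)=O\big(p^kq^\delta\,(pq)^{j-k}\big)=O(p^{-1/\delta}).$$
In (b), the pair $(j,e)$ is $(k,\delta)$ or $(2k,2\delta)$, and the expectation is $O(M\beta\,p^jq^e)=O(\varepsilon)$. ∎

### 2.4 Replacement by independent copies

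**Lemma 4.** *Let $\xi_1,\dots,\xi_m$ be integer-valued random variables and $\sim$ a symmetric relation on $[m]$. Suppose each $\xi_a$ is independent of the family $(\xi_b: b<a,\ b\not\sim a)$. Let $\xi_1',\dots,\xi_m'$ be independent, with $\xi'_a$ distributed as $\xi_a$. Then*
$$d_{\rm TV}\Big(\sum_a\xi_a,\sum_a\xi_a'\Big)\le2\sum_{b<a,\ b\sim a}\Big[\mathbb P(\xi_a\xi_b\ne0)+\mathbb P(\xi_a\ne0)\,\mathbb P(\xi_b\ne0)\Big].$$

*Proof.* Take the two families independent of each other, and put $S_a=\sum_{b\le a}\xi_b+\sum_{b>a}\xi_b'$. Fix $a$ and write
$$S_a=T+V+\xi_a,\qquad S_{a-1}=T+V+\xi_a',\qquad\text{where } V=\sum_{b<a,\ b\sim a}\xi_b .$$
Each of $\xi_a$ and $\xi'_a$ is independent of $T$, so $T+\xi_a$ and $T+\xi_a'$ have the same law.

For an indicator function $f$, let
$$\Delta(x)=f(T+V+x)-f(T+V)-f(T+x)+f(T).$$
Then $|\Delta(x)|\le2$, and $\Delta(x)=0$ whenever $xV=0$. Therefore
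$$|\mathbb Ef(S_a)-\mathbb Ef(S_{a-1})|=|\mathbb E\Delta(\xi_a)-\mathbb E\Delta(\xi_a')|\le2\,\mathbb P(\xi_aV\ne0)+2\,\mathbb P(\xi'_aV\ne0).$$
Take a union bound over the terms of $V$, and sum over $a$. ∎

## 3. Proof of the theorem

Put $r=\sqrt{1-\rho^2}$. Condition (1) forces $\rho\to1$, so $r^2\sim2(1-\rho)$. By Lemma 2, it then reads
$$p^{1+1/\delta}q(r)\to\theta,\qquad\text{that is,}\qquad p^kq(r)^\delta\to\theta^\delta.\tag{5}$$
In particular, Lemma 3 applies for large $p$.

### Step 1. The star count of $R$ has the stated limit

For a $k$-set $A\subseteq[p]$, let $h_A$ be the number of universal vertices of the subgraph of $G(r)$ induced on $A$. Then
$$N(G(r))=\sum_Ah_A,$$
because both sides count the ways to choose a vertex and $\delta$ of its neighbours.

By Lemma 3(b), with probability $1-O(\varepsilon)$ only free sets contribute to this sum. There are $m=\binom pk-O(\beta p^k)$ free $k$-sets. For each of them, $h_A$ has the law of $h$.

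Apply Lemma 4 to these $m$ variables, with $\sim$ meaning "linked". Its hypothesis holds by Lemma 1(a), applied to $A$ and the union of the sets not linked to $A$. We bound the two kinds of terms.

- *Product terms.* There are at most $\beta p^{2k}$ linked pairs: choose a nonzero entry of $\Sigma$, then $2k-2$ further indices. Also $\mathbb P(h\neq0)\le kq(r)^\delta=O(p^{-k})$. So these terms sum to $O(\beta)$.

- *Joint terms.* Suppose $A\neq A'$ are linked and $h_Ah_{A'}\ne0$. If they meet, their union is connected and has more than $k$ vertices. If they are disjoint, their union is non-free and is the vertex set of two disjoint stars. Each union arises from $O(1)$ pairs. By Lemma 3, these terms sum to $O(p^{-1/\delta}+\varepsilon)$.

Thus, if $h_1,\dots,h_m$ are independent copies of $h$,
$$d_{\rm TV}\big(N(G(r)),\ h_1+\dots+h_m\big)=O(\varepsilon+p^{-1/\delta}).\tag{6}$$

Since $m\sim p^k/k!$, equations (3) and (5) and Lemma 2 give
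$$m\,\mathbb P(h=\ell)\to\frac{\theta^\delta}{\delta!}\,\frac{\alpha_\ell}\ell=\lambda\zeta(\ell)\qquad(1\le\ell\le k).$$
So for $z\in[0,1]$,
$$\mathbb Ez^{h_1+\dots+h_m}=\Big(1+\sum_{\ell=1}^k\mathbb P(h=\ell)(z^\ell-1)\Big)^m\to\exp\Big(\lambda\sum_{\ell=1}^k\zeta(\ell)(z^\ell-1)\Big).$$
This is the generating function of $\mathrm{CP}(\lambda,\zeta)$. By (6), $N(G(r))$ converges in distribution to this law.

### Step 2. Both graphs lie between two nearby correlation graphs

Let $B=\frac{n-1}pUU^\top$. Then
$$B-\mathrm{Id}=\frac1p\sum_{i=1}^pD_i,\qquad D_i=(n-1)u_iu_i^\top-\mathrm{Id}.$$
Each $D_i$ has mean zero and $\|D_i\|_F\le n$. Also $D_i$ and $D_j$ are independent when $\Sigma_{ij}=0$. Expanding the square gives $\mathbb E\|B-\mathrm{Id}\|_F^2\le n^2\beta$.

Take $\eta=\beta^{1/3}$, which is less than $1$ for large $p$. By Chebyshev's inequality, the event
$$\mathcal E=\{\|B-\mathrm{Id}\|_F\le\eta\}$$
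fails with probability at most $n^2\beta^{1/3}$. On $\mathcal E$, the matrix $B$ is invertible and
$$\|B\|\,\|B^{-1}\|\le t:=\frac{1+\eta}{1-\eta}.$$
The singular value decomposition of $U$ then gives $R^\dagger=U^\top(UU^\top)^{-2}U$. Hence $P_{ij}$ is the cosine of the angle between $B^{-1}u_i$ and $B^{-1}u_j$. So $\mathcal G_\rho(P)$ joins $i$ and $j$ exactly when $s(B^{-1}u_i,B^{-1}u_j)\le r$.

By (2), every invertible matrix $L$ satisfies $s(Lx,Ly)\le\|L\|\,\|L^{-1}\|\,s(x,y)$. Using this with $L=B^{-1}$ and with $L=B$, we obtain on $\mathcal E$
$$G(r/t)\subseteq\mathcal G_\rho(P)\subseteq G(tr).\tag{7}$$
The same inclusions always hold for $\mathcal G_\rho(R)=G(r)$.

### Step 3. The six counts agree

Since $t\to1$, Lemma 2 shows that (5) also holds with $tr$ or $r/t$ in place of $r$. In particular, Lemma 3 applies to $G(tr)$. Consider two events.

- *Some vertex of $G(tr)$ has degree greater than $\delta$.* Then there is a connected set of size $k+1$. By Lemma 3(a), this has probability $O(p^{-1/\delta})$.

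- *Some star of $G(tr)$ is not contained in $G(r/t)$.* Stars on non-free sets contribute probability $O(\varepsilon)$, by Lemma 3(b). Each of the at most $p^k$ possible stars on free sets contributes exactly $q(tr)^\delta-q(r/t)^\delta$.

If neither event occurs, every graph between $G(r/t)$ and $G(tr)$ has the same stars and has maximum degree at most $\delta$. All three statistics of such a graph equal $N(G(r))$. By (7),
$$\mathbb P(\text{the six counts are not all equal})\le\mathbb P(\mathcal E^c)+p^k\big[q(tr)^\delta-q(r/t)^\delta\big]+O(\varepsilon+p^{-1/\delta}).\tag{8}$$
The middle term tends to $\theta^\delta-\theta^\delta=0$, and the other terms also tend to $0$. Together with Step 1, this proves the theorem. ∎

## 4. The finite-$p$ bound

This section is not needed for the theorem. It shows that the shorter argument also retains the error bound of [WRH].

Keep $r=\sqrt{1-\rho^2}$. Put $\omega=\mathbb P(h>0)$ and $\lambda_p=\binom pk\omega$, and let $\zeta_p$ be the law of $h$ given $h>0$. By (3),
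$$\lambda_p=p\binom{p-1}\delta q(r)^\delta\sum_{\ell=1}^k\frac{\alpha_\ell(r)}\ell,\qquad\zeta_p(\ell)\propto\frac{\alpha_\ell(r)}\ell .$$
These are the parameters $\lambda_{p,n,\delta,\rho}$ and $\zeta_{n,\delta,\rho}$ of [WRH], where $q(r)$ is written $2P_n(r_\rho)$.

**Corollary.** *Suppose $p^{1+1/\delta}q(r)\le\gamma$. Then each of the six counts is within total variation distance*
$$O\big(M\beta+p^{-1/\delta}+e_p\big)$$
*of $\mathrm{CP}(\lambda_p,\zeta_p)$. For the counts of $R$, one may take $e_p=0$. For those of $P$, one may take $e_p=\beta^{1/3}$. If there is a free set of size $p-\tau$, one may instead take $e_p=\sqrt{(\log p)/p}+\tau/p$.*

Since $\beta\le\kappa/p$, this contains Theorem III.11 and Lemma III.12 of [WRH].

*Proof.* We may assume that $\varepsilon+p^{-1/\delta}+e_p$ is below a small constant depending on $n,\delta,\gamma$, since otherwise the claim is trivial. Then $\varepsilon\le1$, and $p$ is large enough that the hypothesis forces $r\le1/4$.

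The sum $h_1+\dots+h_m$ in (6) consists of a Binomial$(m,\omega)$ number of independent jumps with law $\zeta_p$, and $\omega=O(p^{-k})$. The Bernoulli$(\omega)$ and Poisson$(\omega)$ laws are at distance $\omega(1-e^{-\omega})\le\omega^2$. So the number of jumps is within
$$m\omega^2+\Big(\binom pk-m\Big)\omega=O(\beta)$$
of Poisson$(\lambda_p)$. With (6), this proves the claim for $N(G(r))$.

Differentiating the integral formula in (4) gives $xq'(x)/q(x)\le d+x^2/(1-x^2)\le d+1$ for $0<x\le1/2$. For any $\eta\in[0,1/3]$ we have $t\le2$, and hence
$$q(tr)\le t^{2(d+1)}q(r/t).$$
So Lemma 3 applies to $G(tr)$ with a larger constant, (8) holds for this $\eta$, and its middle term is $O(\eta)$.

For the counts of $R$, the event $\mathcal E$ is not needed, and we take $\eta=0$. For those of $P$, the choice $\eta=\beta^{1/3}$ gives the first bound.

Finally, suppose $I$ is free and $|I|=p-\tau$. Each entry of $\sum_{i\in I}D_i$ is a sum of at most $p$ independent centred variables in $[-n,n]$. By Hoeffding's inequality [Hoe], its absolute value exceeds $x$ with probability at most $2e^{-x^2/(2n^2p)}$. Take $x=n\sqrt{2p\log p}$ and a union bound over the entries. The indices outside $I$ contribute at most $n\tau/p$ to $\|B-\mathrm{Id}\|_F$. Thus
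$$\eta=n^2\sqrt{2(\log p)/p}+n\tau/p$$
gives $\mathbb P(\mathcal E^c)\le2n^2/p$, and (8) gives the last bound. ∎
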